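\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cl}{\mathrm{cl}}

\title{\bf Spread Sequences of Bases and a Conjecture of White}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent White conjectured that two sequences of $k$ bases of a matroid with the same multiset union can be transformed into one another by changing two bases at a time. We prove this in an arbitrary matroid for all sequences satisfying a {\it spreading condition}, using $O(k^2r^3)$ steps in rank $r$. The condition holds whenever the average of the bases satisfies each rank inequality either with equality or with a margin of at least $1/2$. The conjecture for unrestricted sequences is not settled here.
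\end{abstract}

\section{Introduction}\label{sec-intro}

Our matroid terminology is that of \cite{Oxl}. The rank function and closure operator of a matroid $M$ are written $r(\cdot)$ and $\cl(\cdot)$, and $r$ by itself stands for the rank of $M$. If $B$ is a base and $e\notin B$, then $C(e,B)$ is the unique circuit in $B\cup\{e\}$. We abbreviate $X\cup\{e\}$ to $X+e$ and use a minus sign for set difference.

Two sequences of bases $\B=(B_1,\dots,B_k)$ and $\B'=(B_1',\dots,B_k')$ are {\bf compatible} if every element occurs equally often in both. A {\bf quadratic move} replaces two terms $B_i,B_j$ of a sequence by a compatible pair of bases. It is a {\bf symmetric exchange} if the new pair has the form $B_i-e+f,\ B_j-f+e$. White \cite{Whi} proposed three conjectures about such moves, of which the weakest is the following.

\begin{conjecture}[White]\label{con-1}
Any two compatible sequences of bases of a matroid are joined by a series of quadratic moves.
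\end{conjecture}

There is an equivalent algebraic formulation. Over a field $\mathbb K$, take a variable $y_B$ for each base and a variable $x_e$ for each element. The {\bf toric ideal} $\I_M$ consists of the polynomials in the $y_B$ which vanish under the substitution $y_B\mapsto\prod_{e\in B}x_e$. It is spanned by the binomials $y_{B_1}\cdots y_{B_k}-y_{B'_1}\cdots y_{B'_k}$ of compatible sequences.

\begin{conjecture}\label{con-2}
For every matroid $M$, the ideal $\I_M$ is generated by quadrics.
\end{conjecture}

White's two stronger conjectures allow only symmetric exchanges. Symmetric exchanges were shown to generate $\I_M$ for graphic matroids by Blasiak \cite{Bla}, for strongly base orderable matroids by Laso\'n and Micha\l ek \cite{LasMic}, for frame matroids with a linearity condition by McGuinness \cite{McG}, and for paving matroids by Yu and Yuen \cite{YuYue}. Ercan \cite{Erc} has added regular matroids, split matroids and matroids of rank at most five, among others. In general, however, the stronger conjectures are false, as Larson \cite{Lar} showed with a binary matroid of rank nine. Moreover, $\I_M$ need not have a quadratic Gr\"obner basis \cite{BCLLM,DFMR}. Conjecture \ref{con-1} is the form which remains open.

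Each of the positive results above restricts the matroid. For an arbitrary matroid, Laso\'n and Micha\l ek \cite{LasMic} proved the conjecture up to saturation, and Laso\'n \cite{Las} proved it for sequences whose length exceeds a function of the rank. In this paper we place no restriction on the matroid, its rank or the length of the sequences. We impose instead a numerical condition on their common multiset union.

\subsection{Slack and Spread Sequences}

Let $\B=(B_1,\dots,B_k)$ be a sequence of bases of $M$ and let $S=B_1\cup\dots\cup B_k$. The {\bf slack} of a flat $F$ of $M|S$ is the non-negative integer
\[ s(F)=k\,r(F)-\sum_{i=1}^k|B_i\cap F|. \]
A {\bf sunflower} is a family of $m\ge2$ flats $F_1,\dots,F_m$ of $M|S$, each of positive slack, whose pairwise intersections are all equal to one flat of slack zero. We call $\B$ {\bf spread} if every sunflower satisfies
\begin{equation}\label{eq-spread}
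s(F_1)+\dots+s(F_m)>(m-1)\,\frac k2 .
\end{equation}
This property depends only on the multiset union of $\B$. The {\bf dual sequence} of $\B$ is the sequence $(S-B_1,\dots,S-B_k)$ of bases of $(M|S)^*$.

\subsection{The Main Theorem}

We shall need general quadratic moves in only one pair of positions. A {\bf repartition} is a quadratic move applied to the first two terms of a sequence. Let $d(\B,\B')$ be the least number of symmetric exchanges needed to transform $\B$ into $\B'$ when repartitions may be made free of charge, and put $d(\B,\B')=\infty$ if there is no such transformation. The function $d$ is symmetric and satisfies the triangle inequality. Consecutive repartitions can be combined, so $2d(\B,\B')+1$ quadratic moves suffice to pass from $\B$ to $\B'$.

\begin{theorem}\label{the-main}
Let $M$ be any matroid of rank $r$, and let $\B$ and $\B'$ be compatible sequences of $k\ge2$ bases. If $\B$ or its dual sequence is spread, then
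\[ d(\B,\B')\le 3k^2r^3. \]
In particular, $\B$ and $\B'$ are joined by quadratic moves.
\end{theorem}

In algebraic terms this gives the following.

\begin{theorem}\label{the-toric}
If $(B_1,\dots,B_k)$ or its dual sequence is spread, then every binomial $y_{B_1}\cdots y_{B_k}-y_{B'_1}\cdots y_{B'_k}$ in $\I_M$ belongs to the ideal generated by the quadrics of $\I_M$.
\end{theorem}

Here are three situations in which the hypothesis is easy to check.

\begin{corollary}\label{cor-main}
In any matroid, a sequence $\B$ of $k$ bases is joined by quadratic moves to every compatible sequence, provided that one of the following holds.
\begin{itemize}
\item[a)] The flats with $0<s(F)<k/2$ form a chain, possibly empty.
\item[b)] $k=2t$, and $\B$ is compatible with a sequence consisting of $t$ copies of each of two bases.
\item[c)] $k=3$, and no three flats of slack one form a sunflower.
\end{itemize}
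\end{corollary}

\begin{proof}
The flats of a sunflower are pairwise incomparable. So in a) at most one of them has slack less than $k/2$, and its slack is positive. This gives (\ref{eq-spread}). In b) every slack is a multiple of $t$, so a) applies. In c) the left side of (\ref{eq-spread}) is at least $2m-2$, which exceeds $3(m-1)/2$.
\end{proof}

Let $z$ be the average of the incidence vectors of $B_1,\dots,B_k$. Part a) covers every sequence for which each inequality $z(F)\le r(F)$ either is an equality or has a margin of at least $1/2$. For $k=3$ and $k=4$, only flats of slack exactly one stand in the way. These flats are a real restriction: an element used by exactly $k-1$ of the bases may form one. Thus Theorem \ref{the-main} falls short of Conjecture \ref{con-1}, and says nothing when neither the sequence nor its dual is spread.

\subsection{Extended Base Sequences}

Suppose that $E=E(M)$ is the disjoint union of $k\ge3$ bases. A {\bf double base} is the union of two disjoint bases. An {\bf extended base sequence} is a tuple
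\[ \E=(U,B_3,\dots,B_k;\,h) \]
such that $U,B_3,\dots,B_k,\{h\}$ partition $E$, the set $U+h$ is a double base, and $B_3,\dots,B_k$ are bases. We call $h$ the {\bf spare element}. Splitting $U+h$ into two bases produces an ordinary sequence of bases, and any two sequences produced from $\E$ in this way differ by a repartition. Hence $d(\E,\E')$ is well defined for extended base sequences.

The name, and the device of carrying a spare element, come from McGuinness \cite{McG}. There the spare element is an edge at a fixed vertex of a graph. In effect, it must stay outside a fixed hyperplane. Here it will be able to visit all of $E$.

\subsection{Overview of the Proof of Theorem \ref{the-main}}

If one element may be left unused, then a partition into bases can be rearranged one element at a time, as in a sliding puzzle. Our plan is to imitate this by storing the unused element in the first two bases. The sets $U$ which can store any element are the {\it sparse} sets of Section \ref{sec-sparse}.

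Suppose that the spare element $h$ is to enter $B_i$ and displace $z$. The obvious way to do this changes three bases. It takes just one symmetric exchange if $U$ splits into a base and an independent set which spans neither $h$ nor $z$, but such a splitting need not exist. In Section \ref{sec-flags} we prove the main lemma of the paper, which supplies enough splittings to pass from $h$ to $z$ through other elements of $C(h,B_i)$. The resulting operation, a {\it slide}, is described in Section \ref{sec-slides}.

The spreading condition is used only once, in Section \ref{sec-search}, where a counting argument shows that the spare element cannot be confined to a proper subset of $E$. In Section \ref{sec-part1} we deduce that $U$ can be made sparse. In Section \ref{sec-part2} we join any two extended base sequences in which $U$ is sparse.

\section{Tight Sets and Sparse Sets}\label{sec-sparse}

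We use the matroid partition theorem in the following form.

\begin{theorem}[Edmonds, Fulkerson \cite{EdmFul}]\label{the-partition}
Let $M_1,M_2$ be matroids on a set $D$, with rank functions $r_1,r_2$. Then $D$ is the disjoint union of an independent set of $M_1$ and an independent set of $M_2$ if and only if $|X|\le r_1(X)+r_2(X)$ for all $X\subseteq D$.
\end{theorem}

For $X\subseteq E(M)$ let $\sigma(X)=2r(X)-|X|$. This function is submodular. By Theorem \ref{the-partition}, a set $D$ is a double base if and only if $|D|=2r$ and $\sigma\ge0$ on all subsets of $D$. We call $X$ {\bf tight} if $\sigma(X)=0$ and {\bf critical} if $\sigma(X)=1$. A set is {\bf sparse} if $\sigma\ge1$ on all its non-empty subsets.

Since $2r(\cdot)-1$ is increasing, integer-valued and submodular, the sparse sets are the independent sets of a matroid on $E(M)$. This is the construction of Edmonds and Rota; see \cite[Section 11.1]{Oxl}. We denote this matroid by $L$. Ranks and closures without a subscript always refer to $M$.

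\begin{lemma}\label{lem-tight}
Let $D$ be a double base and let $U$ be a sparse set.
\begin{itemize}
\item[i)] Unions and intersections of tight subsets of $D$ are tight.
\item[ii)] The circuits of $L$ contained in $D$ are the minimal non-empty tight subsets of $D$. They are pairwise disjoint, and a tight subset of $D$ which meets one of them contains it.
\item[iii)] The union of two intersecting critical subsets of $U$ is critical.
\end{itemize}
\end{lemma}

\begin{proof}
Parts i) and iii) follow from $\sigma(X\cap Y)+\sigma(X\cup Y)\le\sigma(X)+\sigma(Y)$. The first statement of ii) is the definition of $L$, and the others follow from i).
\end{proof}

\section{Splitting a Sparse Set}\label{sec-flags}

In this section $M$ is any matroid of rank $r\ge1$, and $U$ is a sparse set with $2r-1$ elements. Such a set spans $M$ and contains no loop. A {\bf splitting} of a set with $2r-1$ elements is a partition $(I,B)$ of it into an independent set $I$ and a base $B$. Thus $\cl(I)$ is a hyperplane. Two sets $Z_1,Z_2$ are {\bf skew} if $r(Z_1\cup Z_2)=r(Z_1)+r(Z_2)$.

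\begin{theorem}\label{the-split}
If $Z_1,Z_2\subseteq E(M)$ are not skew, then $U$ has a splitting $(I,B)$ such that neither $Z_1$ nor $Z_2$ is contained in $\cl(I)$.
\end{theorem}

The hypothesis cannot be weakened to $r(Z_1),r(Z_2)\ge1$. Let $U$ consist of the vectors of odd weight in $GF(2)^4$ except for one, say $o$, and let $p,q$ be non-zero vectors with $p+q=o$. Among the eight vectors of odd weight, the complement of a base is a base. So for every splitting $(I,B)$ we have $o\notin\cl(I)$, and therefore $\cl(I)$ contains $p$ or $q$. Related binary examples appear in \cite{Erc,Lar}.

The proof is an elementary substitute for an argument with the topological Hall theorem of Aharoni and Berger \cite{AhaBer}. We build the hyperplane one rank at a time, and show that there are always at least two ways to continue.

\subsection{Admissible Flags}

A {\bf flag} of length $j$, where $0\le j\le r-1$, is a chain $\F$ of flats $\emptyset=F_0\subset F_1\subset\dots\subset F_j$ of $M|U$ with $r(F_i)=i$. For $X\subseteq U$, let $\ell_\F(X)$ be the number of layers $F_i-F_{i-1}$ which meet $X$, and let
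\[ g_\F(X)=r(X)+\ell_\F(X)+\bigl(r(X\cup F_j)-j\bigr)-|X|. \]
Each of the first three terms is submodular and vanishes on $\emptyset$. Also $g_\F(U)=1$. We call $\F$ {\bf admissible} if $g_\F(X)\ge1$ for all non-empty $X\subseteq U$. The flag of length zero is admissible, since for it $g_\F=\sigma$.

\begin{lemma}\label{lem-complete}
If $\F$ is an admissible flag of length $r-1$, then $U$ has a splitting $(I,B)$ with $\cl(I)=\cl(F_{r-1})$.
\end{lemma}

\begin{proof}
The third term of $g_\F$ is at most $1$, so $|X|\le r(X)+\ell_\F(X)$ for all $X\subseteq U$. Now $\ell_\F$ is the rank function of a matroid on $U$ whose independent sets are the partial transversals of the layers. By Theorem \ref{the-partition}, $U$ is the disjoint union of such a partial transversal $I$ and an independent set $B$ of $M$. Since $|U|=2r-1$, we have $|B|=r$ and $|I|=r-1$. So $I$ has one element in each layer, and is a base of $F_{r-1}$.
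\end{proof}

\begin{lemma}\label{lem-extend}
An admissible flag of length $j\le r-2$ extends in at least two ways to an admissible flag of length $j+1$.
\end{lemma}

\begin{proof}
Write $g=g_\F$ and $r'(X)=r(X\cup F_j)-j$. A {\it class} is a parallel class of $(M|U)/F_j$. The extensions of $\F$ are obtained by appending $F_j\cup P$ for a class $P$. We say that $X$ {\it spans} $P$ if $P\subseteq\cl(X\cup F_j)$.

Appending $F_j\cup P$ lowers $g(X)$ by one if $X$ spans $P$ without meeting it, and leaves $g(X)$ unchanged otherwise. Say that $X\subseteq U$ {\it blocks} $P$ if $g(X)=1$ and $X$ spans $P$ without meeting it. The extension by $P$ is admissible if and only if no set blocks $P$.

We need two observations about sets $X,X'$ with $g(X)=g(X')=1$.

\smallskip
\noindent{\bf (A)} {\sl If $X\cap X'\neq\emptyset$, then $g(X\cap X')=1$, and $X\cap X'$ spans every class spanned by both $X$ and $X'$.}

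Submodularity and admissibility give $g(X\cap X')=g(X\cup X')=1$. So each term of $g$ satisfies the submodular inequality for $X,X'$ with equality, and in particular $r'$ does. If $e$ lies in a class spanned by both sets, then
\[ r'\bigl((X\cap X')+e\bigr)\le r'(X+e)+r'(X'+e)-r'\bigl((X\cup X')+e\bigr)=r'(X\cap X'). \]

\noindent{\bf (B)} {\sl If $X\cap X'=\emptyset$, then at most one class is spanned by both sets. If there is one, then $g(X\cup X')=1$.}

Put $\lambda=r'(X)+r'(X')-r'(X\cup X')$. Then $1\le g(X\cup X')\le2-\lambda$. One commonly spanned class forces $\lambda\ge1$, and two force $\lambda\ge2$. This proves (B).

\smallskip
We now prove the following by induction on $|Y|$. The case $Y=U$ is the lemma.

\smallskip
\noindent{\bf Claim.} {\sl If $g(Y)=1$ and $r'(Y)\ge2$, then $Y$ meets two classes which are not blocked by any subset of $Y$.}

The set $Y$ meets at least two classes, so we may assume that some class $P$ meeting $Y$ is blocked by a subset of $Y$. Let $X$ be a maximal subset of $Y$ blocking $P$. Then $X\ne Y$. Also $r'(X)\ge2$, since $X$ spans $P$ without meeting it. By induction, $X$ meets two classes which are not blocked by any subset of $X$. Let $Q$ be either of them, and note that $Q\neq P$.

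Suppose that some $X'\subseteq Y$ blocks $Q$. Both $X$ and $X'$ span $Q$. If they intersect, then $X\cap X'$ blocks $Q$ by (A), contrary to the choice of $Q$. So they are disjoint. By (B), we have $g(X\cup X')=1$, and $X'$ does not span $P$. In particular $X'$ does not meet $P$. Hence $X\cup X'$ blocks $P$, contradicting the maximality of $X$. Thus no subset of $Y$ blocks $Q$, and the claim follows.
\end{proof}

\subsection{Proof of Theorem \ref{the-split}}

For $F\subseteq U$ let
\[ \pi(F)=r(Z_1\cup F)+r(Z_2\cup F)-r(Z_1\cup Z_2\cup F)-r(F). \]
By hypothesis $\pi(\emptyset)\ge1$. Suppose that we have an admissible flag of length $j\le r-2$ with $\pi(F_j)\ge1$. Lemma \ref{lem-extend} provides two admissible extensions, with distinct last flats $F'$ and $F''$.

Passing from $F_j$ to $F'$ lowers $\pi$ by at most one. It lowers $\pi$ only if $F'$ is contained in both $\cl(Z_1\cup F_j)$ and $\cl(Z_2\cup F_j)$. The same holds for $F''$. If both extensions lower $\pi$, then these two closures meet in a set of rank at least $j+2$, and submodularity gives $\pi(F_j)\ge2$. In every case, therefore, $\pi(F')\ge1$ or $\pi(F'')\ge1$.

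Continuing in this way, we reach an admissible flag of length $r-1$ with $\pi(F_{r-1})\ge1$. If $Z_1$ or $Z_2$ were contained in $\cl(F_{r-1})$, then $\pi(F_{r-1})$ would be zero. The theorem now follows from Lemma \ref{lem-complete}. \qed

\section{Slides}\label{sec-slides}

Assume that $E=E(M)$ is the disjoint union of $k\ge3$ bases, so that $M$ has no loops. Let $\E=(U,B_3,\dots,B_k;h)$ be an extended base sequence. By Lemma \ref{lem-tight}, $U$ has a largest tight subset, which we denote by $W=W(\E)$. It is empty exactly when $U$ is sparse.

For $z\notin U$, the set $U+z$ fails to be a double base if and only if $z$ is spanned by a tight subset of $U$. Therefore
\begin{equation}\label{eq-valid}
U+z\ \text{is a double base}\iff z\notin\cl(W).
\end{equation}
In particular $h\notin\cl(W)$.

We define sets $K_2(\E),\dots,K_k(\E)$, each containing $h$. For $3\le i\le k$, form a graph on the vertex set $C(h,B_i)-\cl(W)$, in which $z$ and $z'$ are adjacent if $U$ has a splitting $(I,B)$ with $z,z'\notin\cl(I)$. Let $K_i(\E)$ be the vertex set of the component containing $h$.

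If $h$ lies in a circuit of $L$ contained in $U+h$, then this circuit is unique by Lemma \ref{lem-tight}, and we call it $K_2(\E)$. Otherwise $K_2(\E)$ is undefined, and we say that $\E$ is {\bf free}. If $U$ is sparse then $\E$ is not free, because $U+h$ is tight.

Write $P_2=U$ and $P_i=B_i$ for $i\ge3$, and call these sets the {\bf parts} of $\E$. For $z\in K_i(\E)-h$, the {\bf slide} to $z$ replaces $P_i$ by $P_i+h-z$ and makes $z$ the spare element. The result is an extended base sequence. This is clear for $i=2$, and follows from (\ref{eq-valid}) for $i\geq3$.

\begin{lemma}\label{lem-slide}
If $\E'$ is obtained from $\E$ by a slide, then $d(\E,\E')\le r$ and $W(\E')=W(\E)$.
\end{lemma}

\begin{proof}
For $i=2$ the double base $U+h$ does not change, so $d(\E,\E')=0$. By Lemma \ref{lem-tight} ii), a tight subset of $U+h$ avoids $h$ if and only if it avoids $z$. Hence $W$ does not change.

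For $i\ge3$ the set $U$ does not change, and so neither does $W$. Let $h=z_0,z_1,\dots,z_t=z$ be a path in the graph above. A circuit has at most $r+1$ elements, so $t\le r$. Suppose that we have reached the stage where the first two bases have union $U+z_a$ and the $i$-th base is $B_i+h-z_a$. Choose a splitting $(I,B)$ of $U$ with $z_a,z_{a+1}\notin\cl(I)$. A repartition makes the first two bases equal to $I+z_a$ and $B$. The step
\[ (I+z_a,\ B_i+h-z_a)\longrightarrow(I+z_{a+1},\ B_i+h-z_{a+1}) \]
is a symmetric exchange, and it brings us to the next stage.
\end{proof}

The next lemma is where Theorem \ref{the-split} is used.

\begin{lemma}\label{lem-cyclic}
Let $3\le i\le k$ and $K=K_i(\E)$.
\begin{itemize}
\item[i)] Every $z\in K$ lies in $\cl\bigl((K-z)\cup W\bigr)$.
\item[ii)] If $U$ is sparse, then $K=C(h,B_i)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $Z=C(h,B_i)$ and $Z^*=Z-\cl(W)$. For non-empty $X\subseteq U-W$, the maximality of $W$ gives
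\[ 2r_{M/W}(X)-|X|=\sigma(X\cup W)\ge1. \]
So $U-W$ is sparse in $M/W$, and it has $2r(M/W)-1$ elements.

Suppose that $K$ and $Z^*-K$ are not skew in $M/W$. By Theorem \ref{the-split}, $U-W$ has a splitting $(I',B')$ in $M/W$ such that $I'$ fails to span some $z\in K$ and some $z'\in Z^*-K$. By Theorem \ref{the-partition}, $W$ is the disjoint union of two bases $W_1,W_2$ of $M|W$. Then $(I'\cup W_1,\,B'\cup W_2)$ is a splitting of $U$ which makes $z$ and $z'$ adjacent. This contradicts the definition of $K$.

Hence $K$ is a separator of $(M/W)|Z^*$. This matroid has no coloops, because $Z$ is a circuit of $M$ and the elements of $Z-Z^*$ are loops of $M/W$. So $(M/W)|K$ has no coloops, which is i). If $W=\emptyset$, then $K$ is a non-empty separator of the circuit $Z$, which gives ii).
\end{proof}

\section{Reductions}\label{sec-reductions}

We begin the proof of Theorem \ref{the-main} with some standard reductions; compare \cite{BMS,Bla}. For $k=2$ one repartition suffices, so let $k\ge3$.

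Delete the elements outside $S$. Taking complements preserves symmetric exchanges and repartitions, so we may assume that $\B$ itself is spread. Next, replace each element by as many parallel copies as it has occurrences in $\B$. In each of $\B$ and $\B'$, assign distinct copies to distinct occurrences. The lattice of flats and the slacks do not change. When the copies are identified again, a repartition remains a repartition, and a symmetric exchange becomes a symmetric exchange or does nothing. We may therefore assume that both sequences partition $E=E(M)$. Then $|E|=kr$ and $s(F)=k\,r(F)-|F|$.

We use induction on $r$, the case $r=0$ being trivial. Suppose that a flat $F\ne\emptyset,E$ has slack zero. Then every base of $\B$ or $\B'$ meets $F$ in a base of $M|F$, so the two sequences induce compatible sequences in $M|F$ and in $M/F$. The flats of these minors correspond to the flats of $M$ contained in $F$ and containing $F$, respectively, and slacks are preserved. So the induced sequences are spread.

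A base of $M|F$ and a base of $M/F$ always combine to form a base of $M$. We can thus carry out the moves for $M|F$ and then those for $M/F$. By induction,
\[ d(\B,\B')\le3k^2\bigl(r(F)^3+(r-r(F))^3\bigr)\le3k^2r^3. \]

For the rest of the paper we may therefore assume that every flat other than $\emptyset$ and $E$ has positive slack. Consequently
\begin{equation}\label{eq-disjoint}
\sum_{a=1}^m s(F_a)>(m-1)\,\frac k2
\end{equation}
for any $m\ge1$ pairwise disjoint flats $F_1,\dots,F_m$ different from $\emptyset$ and $E$.

\section{The Range of the Spare Element}\label{sec-search}

\subsection{A Counting Lemma}

\begin{lemma}\label{lem-count}
Let $\E=(U,B_3,\dots,B_k;h)$ be an extended base sequence and let $W=W(\E)$. Suppose that $h\in R\subseteq E-W$, and that
\[ R\subseteq\cl_L(U\cap R),\qquad R\subseteq\cl\bigl((B_i\cap R)\cup W\bigr),\quad i=3,\dots,k. \]
Then $U$ is sparse and $R=E$.
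\end{lemma}

\begin{proof}
Let $u=|U\cap R|$ and $\rho=r(R\cup W)-r(W)$. The set $(U\cap R)\cup W\cup\{h\}$ lies in a double base, and $|W|=2r(W)$. Hence $u+1\le2\rho$. By hypothesis $|B_i\cap R|\ge\rho$ for each $i\ge3$. Therefore
\begin{equation}\label{eq-lower}
|R|\ge(u+1)+(k-2)\rho\ge\frac k2\,(u+1).
\end{equation}

The set $U\cap R$ is sparse, since it avoids $W$. It is non-empty, since it spans $h$ in the loopless matroid $L$. Single elements are critical, so by Lemma \ref{lem-tight} iii) the maximal critical subsets $X_1,\dots,X_m$ of $U\cap R$ partition it. Let $F_a=\cl(X_a)$. If two of these flats had a common element, then we would have $\sigma(X_a\cup X_b)\le1+1-2=0$. So they are pairwise disjoint.

Each $y\in R-U$ lies in a circuit $T$ of $L$ with $T-y\subseteq U\cap R$. Since $\sigma(T)\le0$ and $\sigma(T-y)\ge1$, the set $T-y$ is critical and spans $y$ in $M$. It lies in some $X_a$, so $y\in F_a$. Thus $R\subseteq F_1\cup\dots\cup F_m$.

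Suppose that no $F_a$ equals $E$. Using $2r(F_a)=|X_a|+1$ and (\ref{eq-disjoint}), we obtain
\[ |R|\le\sum_{a=1}^m\bigl(k\,r(F_a)-s(F_a)\bigr)=\frac k2\,(u+m)-\sum_{a=1}^ms(F_a)<\frac k2\,(u+1). \]
This contradicts (\ref{eq-lower}). So some $X_a$ has rank $r$, and hence has $2r-1$ elements. Then $X_a=U$. It follows that $U$ is sparse, $W=\emptyset$, and $U\subseteq R$. Finally, each $B_i\cap R$ spans $R$ and hence spans $M$, so $B_i\subseteq R$. Thus $R=E$.
\end{proof}

\subsection{The Search}

Given an extended base sequence $\E$ with spare element $h$, we perform the following {\bf search}. It builds a set $R$ and, for each $y\in R$, an extended base sequence $\E_y$ with spare element $y$. Initially $R=\{h\}$ and $\E_h=\E$. As long as $R$ has an unprocessed element $y$, we process it as follows.
\begin{itemize}
\item If $\E_y$ is free, stop.
\item Otherwise, consider each $z\notin R$ lying in one of the sets $K_2(\E_y),\dots,K_k(\E_y)$. Add $z$ to $R$, and let $\E_z$ be obtained from $\E_y$ by the slide to $z$.
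\end{itemize}
The sequences $\E_y$ form a tree rooted at $\E$. In particular, each is reached from $\E$ by at most $kr-1$ slides.

\begin{proposition}\label{pro-search}
If the search does not meet a free sequence, then $U$ is sparse and the search ends with $R=E$.
\end{proposition}

\begin{proof}
Let $R$ be the final set. By Lemma \ref{lem-slide}, all the sequences $\E_y$ have the same largest tight set $W$. By (\ref{eq-valid}), $R$ is disjoint from $W$. Write $P_i^y$ for the parts of $\E_y$, and define
\[ H_2^y=\cl_L(P_2^y\cap R),\qquad H_i^y=\cl\bigl((P_i^y\cap R)\cup W\bigr),\quad i=3,\dots,k. \]

Fix $y$ and $i$, and let $K=K_i(\E_y)$. Since $y$ has been processed, $K\subseteq R$. Every element $z$ of $K$ is spanned by $K-z$: in $L$ if $i=2$, because $K$ is a circuit of $L$, and in $M/W$ if $i\ge3$, by Lemma \ref{lem-cyclic} i). This has two consequences. First, $y\in H_i^y$, as $K-y\subseteq P_i^y\cap R$. Second, replacing an element of $K-y$ by $y$ in $P_i^y$ does not alter $H_i^y$.

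A slide changes only one part. So by the second consequence, $H_i^y$ is constant along the edges of the tree, and is therefore independent of $y$. By the first, it contains all of $R$. Lemma \ref{lem-count} now applies to $\E$.
\end{proof}

\section{The Proof of Theorem \ref{the-main}: Part 1}\label{sec-part1}

We call an extended base sequence {\bf sparse} if its part $U$ is sparse.

\begin{proposition}\label{pro-sparse}
Let $(B_1,\dots,B_k)$ be a partition of $E$ into bases. Then there is a sparse extended base sequence at distance at most $kr^3$ from it.
\end{proposition}

\begin{proof}
Let $D=B_1\cup B_2$, and let $T_1,\dots,T_j$ be the circuits of $L$ contained in $D$. They are pairwise disjoint and have at least two elements each, and $D$ is not sparse. So $1\le j\le r$. Choose $h\in T_1$ and let $\E=(D-h,B_3,\dots,B_k;h)$. If $j=1$, then $\E$ is sparse.

If $j\ge2$, then $\E$ is not sparse. By Proposition \ref{pro-search}, at most $kr-1$ slides lead from $\E$ to a free sequence $\E'=(U',B_3',\dots,B_k';h')$. Every circuit of $L$ in $U'+h'$ avoids $h'$ and is tight. So it lies in $W(\E')=W(\E)\subseteq D-h$, and must be one of $T_2,\dots,T_j$. The new double base thus contains fewer than $j$ circuits of $L$.

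After fewer than $r$ repetitions we reach a sparse sequence. We have used at most $kr^2$ slides, and Lemma \ref{lem-slide} gives the stated bound.
\end{proof}

\section{The Proof of Theorem \ref{the-main}: Part 2}\label{sec-part2}

Let $\E$ be sparse. Its part $P_2$ is then a base of $L$, and $K_2(\E)$ is the fundamental circuit of $h$ with respect to $P_2$. By Lemma \ref{lem-cyclic} ii), the set $K_i(\E)$ for $i\ge3$ is the fundamental circuit of $h$ with respect to the base $P_i$ of $M$. In other words, the spare element may now enter any part and displace any other element of its fundamental circuit. By Lemma \ref{lem-slide} the new sequence is again sparse, and the slide can be reversed.

What remains is a connectivity statement for a matroid partition with one unused element. It is close in spirit to the reconfiguration version of Hall's theorem due to Haxell and Wdowinski \cite{HaxWdo}. We give a direct proof, which also bounds the length.

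\begin{proposition}\label{pro-connect}
Any two sparse extended base sequences are joined by at most $2k^2r^2$ slides.
\end{proposition}

\begin{proof}
Let $\E$ and $\E'$ be sparse, with parts $P_i$ and $P_i'$ and spare elements $h$ and $h'$. Define their {\it agreement} to be $\sum_{i=2}^k|P_i\cap P_i'|$. It is at most $kr-1$, with equality only if $\E=\E'$. So it suffices to show that if $\E\ne\E'$, then the agreement can be increased by a total of at most $2kr$ slides applied to the two sequences.

\medskip
\noindent{\bf Case 1}: Suppose $h\ne h'$.

Let $P_i'$ be the part of $\E'$ containing $h$. The circuit $K_i(\E)$ is not contained in $P_i'$, which is independent in the same matroid. Choose $z\in K_i(\E)-P_i'$. Then $z\ne h$, and the slide to $z$ increases the agreement by one.

\medskip
\noindent{\bf Case 2}: Suppose $h=h'$.

Let $\Delta=\bigcup_i(P_i-P_i')$. This set is non-empty and does not contain $h$. Run the search from $\E$. No sparse sequence is free, so by Proposition \ref{pro-search} the search reaches every element of $E$. Let $y$ be the first element processed for which some $K_i(\E_y)$ meets $\Delta$.

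Consider the slides along the tree from $\E$ to $\E_y$. Each of them uses a fundamental circuit which avoids $\Delta$. The circuit used by the first slide is therefore also the corresponding fundamental circuit of $\E'$. So the same slide can be applied to $\E'$. Afterwards the two sequences still have the same spare element, and neither $\Delta$ nor the agreement has changed. Repeating this, we transform $\E$ into $\E_y$, and $\E'$ into a sequence with spare element $y$, using at most $2(kr-1)$ slides in all.

Now choose $z\in K_i(\E_y)\cap\Delta$, and apply the slide to $z$ to the first sequence only. Neither $y$ nor $z$ lies in the $i$-th part of the second sequence, so the agreement is unchanged. The spare elements are now different, and by Case 1 one more slide increases the agreement.
\end{proof}

\subsection{Final Step}

Let $\B$ and $\B'$ be as in Section \ref{sec-reductions}. By Proposition \ref{pro-sparse}, each is within distance $kr^3$ of a sparse extended base sequence. By Proposition \ref{pro-connect} and Lemma \ref{lem-slide}, these two extended sequences are within distance $2k^2r^3$ of each other. Hence
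\[ d(\B,\B')\le2kr^3+2k^2r^3\le3k^2r^3, \]
and Theorem \ref{the-main} is proved.

A quadratic move changes the monomial $y_{B_1}\cdots y_{B_k}$ by a multiple of a quadratic binomial of $\I_M$. Summing these changes along the series of moves proves Theorem \ref{the-toric}. \qed

\begin{thebibliography}{99}

\bibitem{AhaBer} R. Aharoni and E. Berger, The intersection of a matroid and a simplicial complex, {\it Trans. Amer. Math. Soc.} 358 (2006), 4895--4917.

\bibitem{BCLLM} S. Backman, N. Cheung, M. Laso\'n, G. Liu and M. Micha\l ek, The Gr\"obner version of White's conjecture is false, arXiv:2606.13960 (2026).

\bibitem{BMS} K. B\'erczi, B. M\'atrav\"olgyi and T. Schwarcz, Reconfiguration of basis pairs in regular matroids, {\it Proc. 56th ACM Symposium on Theory of Computing} (2024), 1653--1664.

\bibitem{Bla} J. Blasiak, The toric ideal of a graphic matroid is generated by quadrics, {\it Combinatorica} 28 (2008), 283--297.

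\bibitem{DFMR} J. A. De Loera, L. Ferroni, S. Morales and J. Rambau, There are matroid toric ideals without quadratic Gr\"obner bases, arXiv:2606.11014 (2026).

\bibitem{EdmFul} J. Edmonds and D. R. Fulkerson, Transversals and matroid partition, {\it J. Res. Nat. Bur. Standards} 69B (1965), 147--153.

\bibitem{Erc} E. Ercan, White's conjecture, exchange defects and sharp Gr\"obner bounds for matroids, arXiv:2612.02473 (2026).

\bibitem{HaxWdo} P. Haxell and R. Wdowinski, Hall's theorem for reconfigurations and higher dimensional topological connectedness, preprint (2025).

\bibitem{Lar} M. Larson, Counterexamples to two conjectures about matroids, arXiv:2607.02208 (2026).

\bibitem{Las} M. Laso\'n, On the toric ideals of matroids of a fixed rank, {\it Selecta Math.} 27 (2021).

\bibitem{LasMic} M. Laso\'n and M. Micha\l ek, On the toric ideal of a matroid, {\it Adv. Math.} 259 (2014), 1--12.

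\bibitem{McG} S. McGuinness, Frame matroids, toric ideals, and a conjecture of White, arXiv:1910.08587 (2019).

\bibitem{Oxl} J. Oxley, {\it Matroid Theory}, second edition, Oxford University Press, 2011.

\bibitem{Whi} N. White, A unique exchange property for bases, {\it Linear Algebra Appl.} 31 (1980), 81--91.

\bibitem{YuYue} Y.-C. Yu and C. H. Yuen, White's conjecture for paving matroids, arXiv:2510.04163 (2025).

\end{thebibliography}

\end{document}
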